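\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\ps}{\mathsf{s}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cotor}{cotor}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Branching Algebras beyond the Stable Range]{Straightening Laws, Hibi
Algebras, and\\ Branching Rules beyond the Stable Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

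\begin{abstract}
We construct standard monomial bases and straightening laws for the branching
algebras of $(Sp_{2m},Sp_{2n})$, $(SO_p,SO_q)$ and $(Spin_p,Spin_q)$, with no
condition on the highest weights. The symplectic branching algebra is always a
flat deformation of a Hibi algebra. The branching algebra for $(SO_p,SO_q)$ on
highest weights of length at most $k$ is a flat deformation of some Hibi
algebra if and only if $2k\le\min(q,p-2)$. The obstruction comes from
differential forms. It also shows that the flag algebra of a simply connected
simple group degenerates to a Hibi algebra only in types $A$ and $C$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $H\subset G$ be connected complex reductive groups. The \textit{flag
algebra} $\cF_G=\bigoplus_F V_G^F$ is the sum of all the irreducible
representations of $G$, multiplied by the Cartan product. Its invariants under
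a maximal unipotent subgroup $U_H$ of $H$ form the \textit{branching algebra}
\[
\cB=\cF_G^{U_H}=\bigoplus_{F,D}\cB(F,D),\qquad
\cB(F,D)\cong \mathrm{Hom}_H(V_H^D,V_G^F).
\]
For a classical group $G$, the components with $F=(f_1,\dots,f_k,0,\dots,0)$
make up a subalgebra, the \textit{length $k$ branching algebra}. When $k$ is the
rank of a symplectic or orthogonal group $G$, this is all of $\cB$.

\subsection{}
Kim \cite{Ki12} described these algebras for the polynomial representations of
general linear groups, and for the following pairs in the \textit{stable range}:
\begin{enumerate}
\item $(Sp_{2m},Sp_{2n})$ with $k\le n$;
\item $(SO_p,SO_q)$ with $2k<q$.
\end{enumerate}
He proved that they have standard monomial bases indexed by multiple chains in
a distributive lattice, and that they are flat deformations of the Hibi algebra
of that lattice. In the stable range the symplectic and orthogonal algebras are
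isomorphic to branching algebras of general linear groups.

\subsection{}
We determine which of these conclusions hold for arbitrary $k$.
\begin{enumerate}
\item For $(Sp_{2m},Sp_{2n})$ and every $k$, the length $k$ branching algebra
is an algebra with straightening law on a distributive lattice, and a flat
deformation of its Hibi algebra (Theorem \ref{thm-Sp}).

\item For $(SO_p,SO_q)$ and every $k$, it is an algebra with straightening law
on an explicit poset of \textit{signed columns}. In particular, it is generated
by explicit sums of minors subject to quadratic relations, it is Koszul, and
every multiplicity space has a standard monomial basis. The branching algebra
for $(Spin_p,Spin_q)$ has a straightening law on the same poset
(Theorem \ref{thm-SO}).

\item For $2\le q<p$ and $1\le k\le p/2$, the length $k$ branching algebra for
$(SO_p,SO_q)$ is a flat deformation of a Hibi algebra if and only if
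\[
2k\le\min(q,\,p-2)
\]
(Theorem \ref{thm-range}).
\end{enumerate}
Thus Hibi degenerations exist one step past the stable range when $q$ is even
and $p\ge q+2$, and nowhere else outside it. The negative part of (3) excludes
every distributive lattice, and the deformation need not respect the grading by
$(F,D)$.

To prove it, we show that every $1$-form on the smooth locus of the spectrum of
a Hibi algebra comes from a K\"ahler differential, and that this property passes
to flat deformations. The same argument shows that the flag algebra of a simply
connected simple group is a flat deformation of a Hibi algebra exactly in types
$A$ and $C$ (Corollary \ref{cor-flag}). For the pairs $(Spin_p,Spin_q)$ with
$q\ge3$ we do not give a classification like (3).

\subsection{}
Hibi degenerations of flag algebras go back to Gonciulea and Lakshmibai
\cite{GL96} in type $A$, and are given in \cite{Ki08} in type $C$; see
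\cite{KP18} for a survey. Kim and Yacobi \cite{KY} treated
$(Sp_{2m},Sp_{2m-2})$ with no length condition, and Molev and Yakimova
\cite{MY} found a branching semigroup for that pair. Statement (1) interpolates
between \cite{Ki08} and \cite{KY}. Its proof is a leading term computation of
the kind used for symplectic groups by Okounkov \cite{Ok98} and Kaveh \cite{Ka}.
Our main contributions are (2) and (3).

The existence of toric degenerations is known. Manon \cite{Ma}, building on
Caldero \cite{Ca02}, constructed them for restrictions to Levi subgroups. He
also attached a filtration of the branching algebra to any chain of subgroups.
We use this filtration in Section 4, and the toric degeneration obtained there
is a special case of his theorem; what we add is the standard monomial basis and
the straightening law. For the flag algebras of types $B$ and $D$, Gornitskii
\cite{Go} determined generators of a semigroup indexing bases of PBW type.
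Orthogonal patterns fit into Reiner's theory of signed posets \cite{Re93}, and
the decomposition of a pattern by level sets is familiar from that theory
\cite{BHl,Cs}.

\subsection{}
Section 2 collects definitions and two lemmas on filtrations. Sections 3 and 4
give the straightening laws for the symplectic and orthogonal groups. Section 5
develops the obstruction, and Section 6 finds the exact range of Hibi
degenerations for $(SO_p,SO_q)$.

\section{Lattices, Straightening Laws, and Deformations}

\subsection{}
A \textit{Gelfand--Tsetlin} (GT) \textit{poset} will be a set of symbols
$x_j^{(r)}$, with the order generated by those relations
\[
x_j^{(r+1)}\ge x_j^{(r)},\qquad x_j^{(r)}\ge x_{j+1}^{(r+1)}
\]
in which both symbols belong to the set. The $r$-th \textit{row} of a function
$\pp$ on it is $\pp^{(r)}=(\pp(x_1^{(r)}),\pp(x_2^{(r)}),\dots)$.

Write a nonempty subset of $\{1,\dots,M\}$ as $I=[i_1<\dots<i_a]$, and put
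$i_j=\infty$ for $j>a=|I|$. These subsets form a distributive lattice $\cL_M$
under the \textit{tableau order}: $I\preceq J$ if $i_c\le j_c$ for all $c$.
Meets and joins are entrywise minima and maxima.

\subsection{}\label{sec-hibi}
The \textit{Hibi algebra} of a finite distributive lattice $L$ is
\[
\cH(L)=\C[z_\alpha:\alpha\in L]/
(z_\alpha z_\beta-z_{\alpha\wedge\beta}z_{\alpha\vee\beta}).
\]
By Birkhoff's theorem, $L$ is the lattice of nonempty order increasing subsets
of a finite poset $P$ with a greatest element, ordered by reverse inclusion.
By \cite{Hi87}, $\cH(L)$ is the semigroup algebra of the order preserving maps
$P\to\Z_{\ge0}$. It is a normal domain of dimension $|P|$, and the monomials
supported on chains of $L$ form a basis.

\begin{definition}
Let $B$ be a positively graded algebra, $L$ a finite poset, and $\xi_\alpha$
$(\alpha\in L)$ homogeneous elements of positive degree. The products
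$\xi_{\alpha_1}\cdots\xi_{\alpha_s}$ with
$\alpha_1\preceq\dots\preceq\alpha_s$ are called standard monomials. We call $B$
an algebra with straightening law (ASL) on $L$ if
\begin{enumerate}
\item the standard monomials form a basis of $B$;
\item for incomparable $\alpha,\beta$, each standard monomial
$\xi_{\alpha_1}\cdots\xi_{\alpha_s}$ in the expansion of $\xi_\alpha\xi_\beta$
has $\alpha_s\succ\alpha$ and $\alpha_s\succ\beta$.
\end{enumerate}
\end{definition}

This is the usual notion \cite{DEP82} for the opposite poset. The expansions in
(2) generate all relations among the $\xi_\alpha$. If the $\xi_\alpha$ have
degree one, these relations are a quadratic Gr\"obner basis for a reverse
lexicographic order, so $B$ is Koszul.

\subsection{}
Since we shall prove that certain deformations do not exist, we use a broad
definition.

\begin{definition}\label{def-flat}
A $\C$-algebra $B$ is a flat deformation of $B'$ if there is a finitely
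generated flat $\C[t]$-algebra $R$ such that $R/tR\cong B'$ and
$R/(t-c)R\cong B$ for all $c\neq0$, and $R$ has a grading
$R=\bigoplus_{d\ge0}R_d$ with $t$ homogeneous and $R_0\subseteq\C[t]$. The
isomorphisms need not preserve any grading.
\end{definition}

Some condition like the grading on $R$ is needed, since otherwise every affine
variety would degenerate to its tangent space at a smooth point.

\begin{lemma}\label{lem-rees}
Let $B$ be a finitely generated positively graded algebra. Let
$(B_{\le s})_{s\in\Z}$ be an increasing, multiplicative, exhaustive and
separated filtration by graded subspaces, with $1$ in filtration degree $0$. If
$\gr B$ is finitely generated, then $B$ is a flat deformation of $\gr B$.
\end{lemma}

\begin{proof}
Take $R=\bigoplus_sB_{\le s}t^s\subset B[t^{\pm1}]$, graded by the degree in
$B$. It is torsion free over $\C[t]=R_0$ and has the required fibers. The
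filtration is finite in each degree, so $R$ is generated by $t$ and lifts of
generators of $\gr B$.
\end{proof}

For $I=[i_1,\dots,i_a]\in\cL_M$, let $t_I=t_{i_1,1}\cdots t_{i_a,a}$ be the
\textit{diagonal monomial} in variables $t_{i,l}$. The product of the $t_I$ over
a multiple chain records the $l$-th entries of its members for each $l$, so it
determines the chain.

\begin{lemma}\label{lem-diag}
Let $L$ be a sublattice of $\cL_M$. Let $B$ be a subalgebra of a Laurent
polynomial ring, spanned by the standard monomials in elements $\delta_I$
$(I\in L)$. Suppose that, for some integer weights on the variables, the highest
weight part of each $\delta_I$ is $t_I$. Then $\gr B\cong\cH(L)$ for the
filtration by weight.
\end{lemma}

\begin{proof}
The highest weight parts of the standard monomials are distinct monomials.
Hence they form a basis of $\gr B$, and each $B_{\le s}$ is spanned by standard
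monomials. Since $t_It_J=t_{I\wedge J}t_{I\vee J}$, the assignment
$z_I\mapsto t_I$ is a homomorphism, and it takes a basis to a basis.
\end{proof}

\subsection{}\label{sec-GL}
For $0\le a<M$ and $k\le M$, let $\cL^a_{M,k}$ be the sublattice of $\cL_M$
consisting of the sets $[1,\dots,c,b_1,\dots,b_s]$ of size at most $k$, where
$0\le c\le a$, $s\ge0$ and all $b_i>a$. Let $\delta_I$ be the minor of the
generic $M\times k$ matrix $(t_{i,l})$ on the rows $I$ and the first $|I|$
columns. By \cite[Sections 2 and 3]{Ki12}, the standard monomials in the
$\delta_I$ with $I\in\cL^a_{M,k}$ form a basis of a subalgebra $\cB^a_{M,k}$ of
$\C[t_{i,l}]$. This is the length $k$ branching algebra for $(GL_M,GL_a)$. It is
a flat deformation of $\cH(\cL^a_{M,k})$ and has dimension
$\sum_{r=a}^M\min(r,k)$. The cases $a=0$ and $a=1$ coincide.

\subsection{}
We realize $\cF_G$ as the algebra of functions on $G$ which are right invariant
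under a negative maximal unipotent subgroup $U^-$. Then $V^F_G$ consists of the
functions $g\mapsto\langle v,gv^*\rangle$, where $v^*$ is a lowest weight vector
of the dual module. The group $G$ acts by left translation, and the grading by
$F$ comes from right translation by the maximal torus. All our branching
algebras are rings of invariants in normal domains, so they are normal domains.
We grade them positively by $f_1$, or by $2f_1$ for spin groups.

\section{Branching Algebras for $(Sp_{2m},Sp_{2n})$}

In this section $0\le n<m$ and $1\le k\le m$, and $\cB_{Sp}$ is the length $k$
branching algebra. Fix a basis $(b_1,\dots,b_{2m})=(u_1,v_1,\dots,u_m,v_m)$ of
mutually orthogonal pairs with $\langle u_c,v_c\rangle=1$. The subgroup
$Sp_{2n}$ acts on the first $n$ pairs, and $U_{Sp_{2n}}$ fixes
$u_1\wedge\dots\wedge u_c$ for $c\le n$.

\subsection{}\label{sec-Spcount}
The multiplicity of $V^D_{Sp_{2r-2}}$ in $V^F_{Sp_{2r}}$ is the number of Young
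diagrams $E$ with at most $r$ rows such that $f_j\ge e_j\ge f_{j+1}$ and
$e_j\ge d_j\ge e_{j+1}$ for all $j$ \cite[Theorem 8.1.5]{GW09}. By iteration,
$\dim\cB_{Sp}(F,D)$ is the number of order preserving maps from the GT poset
\[
\Gamma_{Sp}=\{x_j^{(r)}:2n\le r\le2m,\ 1\le j\le\min(k,\lceil r/2\rceil)\}
\]
to $\Z_{\ge0}$ with top row $F$ and bottom row $D$.

\begin{definition}
Let $\cL_{Sp}$ be the sublattice of $\cL_{2m}$ consisting of the sets
\[
I=[1,3,\dots,2c-1,a_1,\dots,a_s],\qquad 0\le c\le n,\quad s\ge0,\quad a_i>2n,
\]
such that $|I|\le k$ and $i_j\ge2j-1$ for all $j$.
\end{definition}

The last condition is the one defining King's symplectic tableaux \cite{Kin76}.
An order increasing subset of $\Gamma_{Sp}$ meets the rows in initial segments,
whose sizes grow by $0$ or $1$ from one row to the next. Therefore
$I\mapsto\{x_j^{(r)}:i_j\le r\}$ identifies $\cL_{Sp}$ with the lattice of
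nonempty order increasing subsets of $\Gamma_{Sp}$.

A multiple chain $I_1\preceq\dots\preceq I_s$ has \textit{shape} $F/D$ if
$F=(|I_1|,\dots,|I_s|)^t$ and, for $c\le n$, the entry $2c-1$ occurs $d_c$
times. Decomposing an order preserving map by its level sets, we see that there
are exactly $\dim\cB_{Sp}(F,D)$ multiple chains of shape $F/D$.

\subsection{}
For $I\in\cL_{Sp}$, let $\delta_I(g)$ be the minor of the $2m\times m$ matrix
$(\langle b_i,gv_l\rangle)$ on the rows $I$ and the first $|I|$ columns. Since
$U_{Sp_{2n}}$ fixes $\bigwedge_{i\in I}b_i$, we have $\delta_I\in\cB_{Sp}$. A
standard monomial of shape $F/D$ lies in $\cB_{Sp}(F,D)$.

We evaluate these minors on the following matrix $(t_{i,l})$. The entries with
$i\ge2l-1$ are independent variables, which we call \textit{free}. For $c<l$ we
put $t_{2c-1,l}=0$ and, by descending induction on $c$,
\begin{equation}\label{eq-dep}
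t_{2c,l}=-t_{2c-1,c}^{-1}\sum_{b>c}
\bigl(t_{2b-1,c}\,t_{2b,l}-t_{2b,c}\,t_{2b-1,l}\bigr).
\end{equation}
Equation (\ref{eq-dep}) says that columns $c$ and $l$ are orthogonal. When all
$t_{2c-1,c}$ are nonzero, the columns are also independent. By Witt's theorem
the matrix is then $(\langle b_i,gv_l\rangle)$ for some $g\in Sp_{2m}$. So we
obtain a homomorphism $\phi$ from the algebra generated by the $\delta_I$ to the
Laurent polynomials in the free variables. Order Laurent monomials
lexicographically, with
\[
t_{1,1}>t_{2,1}>\dots>t_{2m,1}>t_{3,2}>\dots>t_{2m,2}>\cdots.
\]

\begin{lemma}\label{lem-Splead}
For $I\in\cL_{Sp}$, the leading term of $\phi(\delta_I)$ is $t_I$.
\end{lemma}

\begin{proof}
By induction, each monomial of (\ref{eq-dep}) is $t_{i,c}/t_{2c-1,c}$, for some
$i>2c$, times a monomial in the free variables of columns after $c$. Note that
$t_{i,c}/t_{2c-1,c}<1$.

Consider the term $\prod_lt_{i_{\pi(l)},l}$ of the minor for a permutation
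$\pi\ne1$, and let $r$ be the least index moved by $\pi$. The factors with $l<r$
agree with those of $t_I$. The factor with $l=r$ is a free variable smaller than
$t_{i_r,r}$. A factor with $l>r$ has row index at least $i_r\ge2r-1$. So it is
zero, or free, or of the form (\ref{eq-dep}) with $c\ge r$. Its monomials thus
involve no column before $r$, and their parts in column $r$ are at most $1$.
Hence every monomial of this term is smaller than $t_I$.
\end{proof}

\begin{theorem}\label{thm-Sp}
The algebra $\cB_{Sp}$ is an ASL on $\cL_{Sp}$ with generators $\delta_I$. The
standard monomials of shape $F/D$ form a basis of $\cB_{Sp}(F,D)$, and
$\cB_{Sp}$ is a flat deformation of $\cH(\cL_{Sp})$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-Splead}, the images under $\phi$ of the standard monomials are
linearly independent. By the count in \S\ref{sec-Spcount}, those of shape $F/D$
form a basis of $\cB_{Sp}(F,D)$. Thus $\phi$ is defined and injective on
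$\cB_{Sp}$. Choose integer weights on the free variables which select the
lexicographic leading terms of the finitely many $\phi(\delta_I)$. Lemmas
\ref{lem-diag} and \ref{lem-rees} give the deformation.

Now write $\delta_I\delta_J=\sum c_{S,T}\delta_S\delta_T$ with $S\preceq T$ and
$c_{S,T}\ne0$. By symmetry it suffices to show that $T\succeq I$ in every term.
The grading by $F$ gives $|T|\le|I|$. Suppose that for some term and some
$j\le|T|$ the $j$-th entry of $T$ is less than $i_j$. Then $i_j>2j-1$, so we may
set $t_{i,l}=0$ for all $i\ge i_j$ and $l\le j$: these variables are free, and
none of them occurs in a denominator.

This specialization kills $\phi(\delta_K)$ whenever the $j$-th entry of $K$ is
finite and at least $i_j$, because the first $j$ columns of that minor become
supported on fewer than $j$ rows. So it kills the left side, and all terms in
which the $j$-th entry of $T$ is at least $i_j$. The other terms, of which there
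is at least one, keep their distinct leading monomials $t_St_T$. This is a
contradiction.
\end{proof}

\section{Branching Algebras for $(SO_p,SO_q)$ and $(Spin_p,Spin_q)$}

From now on $2\le q<p$, $m=\lfloor p/2\rfloor$, $n=\lfloor q/2\rfloor$ and
$1\le k\le m$. Fix nondegenerate quadratic spaces $V_q\subset\dots\subset V_p$
with $\dim V_r=r$. Fix mutually orthogonal hyperbolic pairs $u_c,v_c$
$(c\le m)$, of which the first $n$ lie in $V_q$. We choose $U_{SO_q}$ to fix
$u_1\wedge\dots\wedge u_c$ for $c\le n$.

We write $\cB_{SO}(p,q,k)$ for the length $k$ branching algebra for
$(SO_p,SO_q)$. In this section we treat two cases together. Either
$G_r=SO(V_r)$ and $\cB=\cB_{SO}(p,q,k)$; or $G_r=Spin(V_r)$, $k=m$, and $\cB$ is
the whole branching algebra for $(Spin_p,Spin_q)$. The irreducible
$G_r$-module of highest weight $E$ is denoted by $\sigma_r^E$.

\subsection{}
Consider the GT poset
\[
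\Gamma_{SO}=\{x_j^{(r)}:q\le r\le p,\ 1\le j\le\min(k,\lfloor r/2\rfloor)\}.
\]
Its greatest element is $x_1^{(p)}$. We call its elements of the form
$x_j^{(2j)}$ \textit{signed}; they are minimal. The stable range $2k<q$ is the
case in which there are no signed elements.

\begin{definition}
\begin{enumerate}
\item A pattern is a function $\pp$ on $\Gamma_{SO}$, nonnegative except
possibly at signed elements, such that $|\pp|$ is order preserving. Its values
all lie in $\Z$; in the spin case they may instead all lie in $\frac12+\Z$. Its
type is $F/D$, where $F=\pp^{(p)}$ and $D=\pp^{(q)}$.

\item A signed column is a nonzero pattern with values in $\{0,\pm1\}$. The
signed columns form a poset $\cL_{SO}$, in which $\alpha\preceq\beta$ if
$\beta(x)\in\{0,\alpha(x)\}$ for all $x$.
\end{enumerate}
\end{definition}

Since signed elements are minimal, the order condition amounts to the linear
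inequalities $\pp(y)\ge\pm\pp(x)$ for $y>x$. So the patterns form a semigroup
$\cP$ of rank $|\Gamma_{SO}|$, on which
$\|\pp\|=\max|\pp|=\pp(x_1^{(p)})$ is additive.

For $\alpha\in\cL_{SO}$, put $\bar\alpha=\alpha/2$ if we are in the spin case
and $\alpha$ vanishes nowhere, and put $\bar\alpha=\alpha$ otherwise. For
$0<c\le\|\pp\|$, let $\pp_c$ be the signed column which equals the sign of $\pp$
where $|\pp|\ge c$ and is zero elsewhere. For $\pp\ne0$ put
$\last(\pp)=\pp_{\|\pp\|}$.

\begin{lemma}\label{lem-chain}
Every pattern is uniquely a sum $\pp=\bar\alpha_1+\dots+\bar\alpha_s$ with
$\alpha_1\preceq\dots\preceq\alpha_s$ in $\cL_{SO}$. If $\pp\neq0$, then
$\alpha_s=\last(\pp)$.
\end{lemma}

\begin{proof}
Let $c_1<\dots<c_r$ be the nonzero values of $|\pp|$, and let $c_0=0$. Then
$\pp=\sum_i(c_i-c_{i-1})\pp_{c_i}$ and $\pp_{c_1}\prec\dots\prec\pp_{c_r}$. The
coefficients are integers, except for the first one when $\pp$ is half-integral.
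In that case $\pp_{c_1}$ vanishes nowhere. This gives existence. In any sum
along a multiple chain, no signs cancel and the supports are nested. So the
columns and their multiplicities are recovered from the level sets as above.
\end{proof}

For example, for $(SO_6,SO_3)$, listing the rows from the top,
\begin{align*}
(3,2,-1\mid2,2\mid2,1\mid1)={}&(1,1,-1\mid1,1\mid1,1\mid1)\\
&+(1,1,0\mid1,1\mid1,0\mid0)+(1,0,0\mid0,0\mid0,0\mid0).
\end{align*}

\subsection{}
The restriction from $G_r$ to $G_{r-1}$ is multiplicity free. The module
$\sigma^D_{r-1}$ occurs in $\sigma^F_r$ exactly when the entries of $F$ and $D$
are congruent modulo $\Z$ and $|f_1|\ge|d_1|\ge|f_2|\ge|d_2|\ge\cdots$
\cite[Theorems 8.1.3 and 8.1.4]{GW09}. Hence a pattern $\pp$ determines
embeddings
\[
\iota_r:\sigma_{r-1}^{\pp^{(r-1)}}\longrightarrow\sigma_r^{\pp^{(r)}}
\qquad(q<r\le p),
\]
unique up to scalars. Let $\xi_\pp\in\cB$ be the image of a highest weight
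vector of $\sigma_q^{\pp^{(q)}}$ under their composite. The \textit{GT vectors}
$\xi_\pp$ of type $F/D$ form a basis of $\cB(F,D)$. For every $r$, the vector
$\xi_\pp$ lies in the $G_r$-isotypic component of type $\pp^{(r)}$.

For a signed column $\alpha$ this vector is explicit. Let $j_r$ be the number of
nonzero entries of $\alpha^{(r)}$. Then $\sigma_r^{\alpha^{(r)}}$ is
$\bigwedge^{j_r}V_r$ if $2j_r<r$, and an eigenspace of the Hodge star in it if
$2j_r=r$. Let $\mathrm{pr}_r$ be the projection onto this module, and let
$\varepsilon_r\in V_r$ be a unit vector orthogonal to $V_{r-1}$. We may take
\[
\iota_r(\eta)=\eta\ \text{ if }j_r=j_{r-1},\qquad
\iota_r(\eta)=\mathrm{pr}_r(\eta\wedge\varepsilon_r)\ \text{ if }j_r=j_{r-1}+1.
\]
These maps are equivariant. They are nonzero because the Hodge star takes
$\eta\wedge\varepsilon_r$ into $\bigwedge V_{r-1}$. Thus $\xi_\alpha$ is a
linear combination of $j_p\times j_p$ minors of $g\in SO_p$.

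\subsection{}
Let $2\rho_r^\vee$ be the sum of the positive coroots of $G_r$, and define an
additive function on $\cP$ by
\[
h(\pp)=\sum_{q<r<p}\langle\pp^{(r)},2\rho^\vee_r\rangle\in\Z_{\ge0}.
\]
The first two parts of the next lemma are the multiplicity free case of the
filtration in \cite{Ma}. The third part will give the straightening law.

\begin{lemma}\label{lem-product}
Let $\pp,\pp'$ be patterns, and write
$\xi_\pp\xi_{\pp'}=\sum_\ps c_\ps\xi_\ps$.
\begin{enumerate}
\item If $c_\ps\neq0$ and $\ps\ne\pp+\pp'$, then $h(\ps)<h(\pp)+h(\pp')$.
\item $c_{\pp+\pp'}\ne0$.
\item If $c_\ps\ne0$ and $\pp\neq0$, then $\last(\ps)\succeq\last(\pp)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $c_\ps\ne0$. By the grading, $\ps$ has the same type as $\pp+\pp'$.
Multiplication is $G_r$-equivariant, so comparing isotypic components gives
\begin{equation}\label{eq-tensor}
\sigma_r^{\ps^{(r)}}\subset\sigma_r^{\pp^{(r)}}\otimes\sigma_r^{\pp'^{(r)}}
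\qquad(q\le r\le p).
\end{equation}
Hence $\pp^{(r)}+\pp'^{(r)}-\ps^{(r)}$ is a sum of positive roots, which
proves (1).

It also follows from (\ref{eq-tensor}) that $\ps^{(r)}-\pp^{(r)}$ is a weight of
$\sigma_r^{\pp'^{(r)}}$. It lies in the convex hull of the signed permutations
of $\pp'^{(r)}$, so
\[
|\ps(x)-\pp(x)|\le\|\pp'\|\qquad\text{for all }x\in\Gamma_{SO}.
\]
If $|\ps(x)|=\|\ps\|=\|\pp\|+\|\pp'\|$, this forces $|\pp(x)|=\|\pp\|$, with
$\pp(x)$ and $\ps(x)$ of the same sign. This is (3).

For (2), put $\ps=\pp+\pp'$. Let $\iota_r,\iota'_r$ be the embeddings for
$\pp,\pp'$, and let
\[
\kappa_r:\sigma_r^{\pp^{(r)}}\otimes\sigma_r^{\pp'^{(r)}}\to\sigma_r^{\ps^{(r)}},
\qquad\pi_r:\sigma_r^{\ps^{(r)}}\to\sigma_{r-1}^{\ps^{(r-1)}}
\]
be the multiplication in $\cF_{G_r}$ and the $G_{r-1}$-equivariant projection.
The Cartan component of a tensor product has multiplicity one, so
\[
\pi_r\circ\kappa_r\circ(\iota_r\otimes\iota'_r)=a_r\kappa_{r-1}
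\]
for a scalar $a_r$. Let $v,v'$ be highest weight vectors in the sources of
$\iota_r,\iota'_r$. Then $\kappa_r(\iota_rv\otimes\iota'_rv')$ is nonzero,
because $\cF_{G_r}$ is a domain. It is a $G_{r-1}$-highest weight vector of
weight $\ps^{(r-1)}$, so $\pi_r$ does not kill it. Thus $a_r\ne0$ for all $r$,
and therefore $\pi_{q+1}\cdots\pi_p(\xi_\pp\xi_{\pp'})\ne0$. But
$\pi_{q+1}\cdots\pi_p$ kills every GT vector of this type except $\xi_\ps$.
\end{proof}

For a pattern $\pp$, decomposed as in Lemma \ref{lem-chain}, we define the
standard monomial $\Delta_\pp=\xi_{\bar\alpha_1}\cdots\xi_{\bar\alpha_s}$.

\begin{theorem}\label{thm-SO}
In both the orthogonal and the spin case, $\cB$ is an ASL on $\cL_{SO}$ with
generators $\xi_{\bar\alpha}$. The standard monomials $\Delta_\pp$ of type $F/D$
form a basis of $\cB(F,D)$, and $\cB$ is a flat deformation of $\C[\cP]$. In
particular, $\cB_{SO}(p,q,k)$ is generated in degree one, is defined by
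quadratic relations, and is Koszul.
\end{theorem}

\begin{proof}
By parts (1) and (2) of Lemma \ref{lem-product}, $\Delta_\pp$ is a nonzero
multiple of $\xi_\pp$ plus GT vectors of the same type with smaller $h$. This
gives the basis.

For $\alpha\in\cL_{SO}$, let $J_\alpha$ be the span of the $\xi_\pp$ with
$\pp\ne0$ and $\last(\pp)\succeq\alpha$. By part (3) of the lemma, $J_\alpha$ is
an ideal. For each such $\pp$, the last factor of $\Delta_\pp$ lies in
$J_\alpha$, so $\Delta_\pp\in J_\alpha$. Counting dimensions in each degree, we
see that these $\Delta_\pp$ form a basis of $J_\alpha$. Now
$\xi_{\bar\alpha}\xi_{\bar\beta}$ lies in $J_\alpha\cap J_\beta$. So every
$\Delta_\pp$ in its expansion has $\last(\pp)\succeq\alpha,\beta$, and the
inequalities are strict if $\alpha$ and $\beta$ are incomparable. This is the
straightening law.

Finally, let $\cB_{\le s}$ be the span of the $\xi_\pp$ with $h(\pp)\le s$. In
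$\gr\cB$, the product $\xi_\pp\xi_{\pp'}$ is a nonzero multiple of
$\xi_{\pp+\pp'}$. So the $\xi_\pp$ are not zero divisors. Inverting them gives a
commutative algebra graded by the free abelian group $\Z\cP$, with
one-dimensional components spanned by units. Choosing such units over a basis of
$\Z\cP$ identifies it with the group algebra. Hence $\gr\cB\cong\C[\cP]$, and
Lemma \ref{lem-rees} applies.
\end{proof}

\section{Differential Forms on Deformations of Hibi Algebras}

\subsection{}\label{sec-cotor}
Let $A$ be a finitely generated normal domain over $\C$, and let $\Omega_A$ be
its module of K\"ahler differentials. The double dual $\Omega_A^{**}$ is the
module of regular $1$-forms on the smooth locus of $\Spec A$. The
\textit{cotorsion} of $\Omega_A$ (cf.\ \cite{GR11}) is
\[
\cotor(A)=\mathrm{coker}(\Omega_A\to\Omega_A^{**}).
\]
Duals commute with flat base change, and
$\Omega_{A[y]}=(\Omega_A\otimes_AA[y])\oplus A[y]\,dy$. So cotorsion commutes
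with localization and with adjoining variables.

\begin{proposition}\label{prop-hibi}
Every Hibi algebra $\cH$ has $\cotor(\cH)=0$.
\end{proposition}

\begin{proof}
Write $\cH=\C[S]$, where $S\subset\Z^P$ is the semigroup of order preserving
maps $P\to\Z_{\ge0}$ as in \S\ref{sec-hibi}. Denote the character of
$\pp\in\Z^P$ by $z^\pp$. The facets of the cone of $S$ are given by the
functionals $\ell(\pp)=\pp(y)-\pp(x)$ for $y$ covering $x$, and
$\ell(\pp)=\pp(x)$ for $x$ minimal \cite{St86}.

We use Danilov's description of forms on a toric variety \cite{Da78}. The module
$\Omega_\cH^{**}$ is spanned by torus eigenvectors, which have the form
\[
\omega(\pp,w)=z^\pp\sum_{x\in P}w(x)\frac{dz_x}{z_x},
\qquad \pp\in\Z^P,\quad 0\ne w\in\C^P.
\]
Each facet gives a smooth open subset
$\Spec\C[\ell\ge0]\cong\C\times(\C^\times)^{|P|-1}$. Regularity there means that
$\ell(\pp)>0$, or that $\ell(\pp)=\ell(w)=0$. Hence $\pp\in S$, and $w$ is
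constant on each connected component, in the Hasse diagram, of each level set of
$\pp$. Also $w$ vanishes on $\pp^{-1}(0)$, since each component of this set
contains a minimal element of $P$.

It therefore suffices to treat $w=1_C$, where $C$ is a component of
$\pp^{-1}(c)$ and $c\ge1$. Put $Y=\{\pp>c\}$ and $Y'=Y\cup C$. Both sets are
order increasing, $\pp$ is positive on them, and $\pp$ increases strictly along
every cover entering them. So for $a=1_Y$ and for $a=1_{Y'}$, both $a$ and
$\pp-a$ belong to $S$, and $\omega(\pp,a)=z^{\pp-a}\,dz^a$ comes from
$\Omega_\cH$. Since $1_C=1_{Y'}-1_Y$, the result follows.
\end{proof}

\begin{theorem}\label{thm-obstruction}
If a normal domain $B$ is a flat deformation of a Hibi algebra $\cH$, then
$\cotor(B)=0$.
\end{theorem}

\begin{proof}
Let $R$ be as in Definition \ref{def-flat}. It is flat over $\C[t]$ with normal
fibers, so it is normal. Its spectrum is connected because of the grading, so it
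is a domain. Let $X^\circ\subset\Spec R$ be the locus where the map to the line
is smooth. It meets each fiber in the smooth locus of that fiber, so its
complement has codimension at least two. Thus, for $\Omega=\Omega_{R/\C[t]}$,
the finitely generated graded module $M=\Omega^{**}$ is the module of sections
of $\Omega$ over $X^\circ$.

The sheaf $\Omega$ is locally free on $X^\circ$, so a section which vanishes on
the fiber $t=0$ is divisible by $t$. Hence the second of the maps
\[
\Omega\longrightarrow M/tM\longrightarrow\Omega_\cH^{**}
\]
is injective. The composite is surjective by Proposition \ref{prop-hibi}. So the
first map is surjective, and $C=\mathrm{coker}(\Omega\to M)$ satisfies $C=tC$.

If $\deg t>0$, this gives $C=0$. If $\deg t=0$, each graded component $C_d$ is a
finitely generated $\C[t]$-module with $C_d=tC_d$, hence a torsion module. As
$C$ is finitely generated over $R$, in both cases it is killed by a nonzero
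polynomial in $t$. So $C/(t-c)C=0$ for all but finitely many $c$.

For a finitely generated $R$-module $N$, the natural map
$N^*/(t-c)N^*\to(N/(t-c)N)^*$ is bijective whenever $t-c$ is not a zero divisor
on $\mathrm{Ext}^1_R(N,R)$. That module has finitely many associated primes, so
this excludes only finitely many $c$. Applying this to $\Omega$ and $\Omega^*$,
we get $\cotor(B)\cong C/(t-c)C=0$ for general $c$.
\end{proof}

\subsection{}
We need two sources of cotorsion. The first is classical (cf.\ \cite{Li65}).

\begin{lemma}\label{lem-hyper}
Let $A$ be the coordinate ring of a normal hypersurface in
$\C^a\times(\C^\times)^b$. If $A$ is singular at a prime of height two, then
$\cotor(A)\ne0$.
\end{lemma}

\begin{proof}
The conormal sequence shows that $\Omega_A$ has projective dimension at most
one. It is free at primes of height at most one. By the Auslander--Buchsbaum
formula it has positive depth at all other primes, so it is torsion free. At the
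given prime it is not free, so its depth is one, whereas a reflexive module has
depth two there. Hence the injection $\Omega_A\to\Omega_A^{**}$ is not
surjective.
\end{proof}

The second comes from the contact form on the adjoint variety.

\begin{lemma}\label{lem-contact}
Let $G$ be connected semisimple, and let $K\supseteq U^-$ be a closed subgroup
normalized by the maximal torus $T$. Suppose that $G/K$ is quasi-affine and that
$A=\C[G]^K=\bigoplus_{F\in\Lambda}V_G^F$ is finitely generated. Let
$\theta\in\Lambda$ be a root such that $K$ fixes a root vector $e$ for $-\theta$.
If $\theta$ is not a sum of two nonzero elements of $\Lambda$, then
$\cotor(A)\neq0$.
\end{lemma}

\begin{proof}
Let $(\ ,\ )$ be the Killing form, and consider the nonzero left invariant form
$\omega=(e,g^{-1}dg)$ on $G$. It is right $K$-invariant. Choose $y$ in the Lie
algebra of $T$ with $[y,e]=e$. For $x$ in the Lie algebra of $K$ we have
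$(e,x)=(y,[e,x])=0$. Hence $\omega$ descends to $G/K$. This is an open subset of
$\Spec A$ whose complement has codimension at least two \cite[\S4]{Gr97}, so
$\omega\in\Omega_A^{**}$.

Under right translation by $T$, the form $\omega$ has the same weight as the
functions in $V_G^\theta$. By the hypothesis on $\theta$, the part of $\Omega_A$
of this weight is $dV_G^\theta$. Its image in $\Omega_A^{**}$ contains no nonzero
$G$-invariant, so it does not contain $\omega$.
\end{proof}

\begin{corollary}\label{cor-flag}
Let $G$ be simple and simply connected. The flag algebra $\cF_G$ is a flat
deformation of a Hibi algebra if and only if $G$ is isomorphic to some $SL_r$ or
$Sp_{2r}$.
\end{corollary}

\begin{proof}
For these groups the deformations are known \cite{GL96,Ki08}; they are the cases
$\cB^1_{r,r-1}$ of \S\ref{sec-GL} and $n=0$ of Theorem \ref{thm-Sp}. For every
other $G$ the highest root is a fundamental weight. Apply Lemma
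\ref{lem-contact} with $K=U^-$, and then Theorem \ref{thm-obstruction}.
\end{proof}

\section{Hibi Degenerations for $(SO_p,SO_q)$}

\subsection{}
We begin with a presentation at the first length outside the stable range. In
this subsection
\[
k=\lceil q/2\rceil,\qquad \nu=p-q\ge2,
\]
so that $2k<p$. In the notation of \S\ref{sec-GL}, put
$A=\cB^{k-1}_{k-1+\nu,k}$ and $L=\cL^{k-1}_{k-1+\nu,k}$. For $1\le j\le\nu$, let
$Y_j=[1,\dots,k-1,k-1+j]\in L$ and $y_j=\delta_{Y_j}$, and set
\[
Q=y_1y_2+y_3^2+\dots+y_\nu^2\in A.
\]

\begin{proposition}\label{prop-present}
There are isomorphisms of graded algebras
\[
\cB_{SO}(p,q,k)\cong
\begin{cases}
A[e_+,e_-]/(e_+e_--Q)&\text{if }q=2k,\\
A[e]/(e^2-Q)&\text{if }q=2k-1.
\end{cases}
\]
\end{proposition}

\begin{proof}
Let $W=V_q^\perp$, with a basis $w_1,\dots,w_\nu$. Let $E\subset V_q$ be the
orthogonal complement of the $u_c,v_c$ with $c<k$. It has dimension $2$ or $1$
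in the two cases. For $a_1,\dots,a_j\in V_p$, write $[a_1,\dots,a_j]$ for the
function $g\mapsto\det((a_i,gv_l))_{i,l\le j}$ on $SO_p$.

By Theorem \ref{thm-SO}, the algebra $\cB_{SO}(p,q,k)$ is generated by the
$U_{SO_q}$-invariants in the irreducible modules
$\bigwedge^jV_p=\bigoplus_c\bigwedge^cV_q\otimes\bigwedge^{j-c}W$ with $j\le k$.
The invariants in $\bigwedge^cV_q$ are the multiples of
$u_1\wedge\dots\wedge u_c$ if $c<k$. For $c=k$ they are
$u_1\wedge\dots\wedge u_{k-1}\wedge E$. So the generators are
\[
[u_1,\dots,u_c,w_{b_1},\dots,w_{b_s}]\quad(c<k,\ c+s\le k),\qquad
[u_1,\dots,u_{k-1},a]\quad(a\in E).
\]
Those of the first kind are the images of the generators of $A$ under
$t_{i,l}\mapsto(a_i,gv_l)$, where $(a_i)=(u_1,\dots,u_{k-1},w_1,\dots,w_\nu)$.
We call those of the second kind, for a basis of $E$, either $e_+,e_-$ or $e$.

Expansion along the last row gives a vector $z$ in the span of $gv_1,\dots,gv_k$
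such that $(a,z)=[u_1,\dots,u_{k-1},a](g)$ for all $a\in V_p$. This vector is
isotropic and orthogonal to $u_1,\dots,u_{k-1}$. Hence its components in $E$ and
$W$ satisfy $(z_E,z_E)+(z_W,z_W)=0$. For suitable bases of $E$ and $W$, this
equation reads $e_+e_-=Q$ or $e^2=Q$. Thus the algebra on the right of the
statement maps onto $\cB_{SO}(p,q,k)$.

That algebra is a domain. In the first case this holds because $Q\ne0$. In the
second case we need that $Q$ is not a square in the fraction field of $A$. If it
were, it would be a square in $\C[t_{i,l}]$. But on matrices whose first $k-1$
rows are $(I_{k-1}\ \,0)$, it restricts to a quadratic form of rank $\nu\ge2$.

Finally $\dim A=k-1+k\nu$, while $\dim\cB_{SO}(p,q,k)=|\Gamma_{SO}|=n+k\nu$. So
the surjection is between domains of the same dimension, and is an isomorphism.
\end{proof}

\begin{corollary}\label{cor-boundary}
If $2k=q\le p-2$, then $\cB_{SO}(p,q,k)$ is a flat deformation of $\cH(L^+)$,
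where $L^+$ is obtained from $L$ by inserting two incomparable elements between
$Y_1$ and $Y_2$.
\end{corollary}

\begin{proof}
The least element of $L$ is $Y_1$, and the least element of
$L\setminus\{Y_1\}$ is $Y_2$. So $L^+$ is a four element Boolean lattice whose
top is identified with the bottom of $L\setminus\{Y_1\}$. It is distributive,
and
\[
\cH(L^+)=\cH(L)[e_+,e_-]/(e_+e_--z_{Y_1}z_{Y_2}).
\]
Give $t_{i,l}$ the weight $(k+\nu-i)(k+1-l)$. By the rearrangement inequality,
the highest weight part of $\delta_I$ is $t_I$. So $\gr A=\cH(L)$ by Lemma
\ref{lem-diag}. Give $e_+$ and $e_-$ the weights of $t_{Y_1}$ and $t_{Y_2}$. The
weight of $t_{Y_j}$ decreases strictly with $j$, so the initial form of
$e_+e_--Q$ is $e_+e_--z_{Y_1}z_{Y_2}$. Since $\gr A[e_+,e_-]=\cH(L)[e_+,e_-]$ is
a domain, this form generates the initial ideal of $(e_+e_--Q)$. The quotient
filtration therefore has associated graded algebra $\cH(L^+)$, and Lemma
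\ref{lem-rees} applies.
\end{proof}

\subsection{}
To prove the converse we reduce to small $k$ by passing to a big cell.

\begin{lemma}\label{lem-reduce}
Let $p\ge5$, $k\ge2$ and $q'=\max(q-2,2)$. For $\delta(g)=(u_1,gv_1)$, we have
\[
\cB_{SO}(p,q,k)[\delta^{-1}]\cong
\cB_{SO}(p-2,q',k-1)[x_0^{\pm1},x_1,\dots,x_{p-q}].
\]
\end{lemma}

\begin{proof}
Let $V'=\langle u_1,v_1\rangle^\perp$. Let $N$ and $N^-$ be the unipotent
radicals of the stabilizers of $\C u_1$ and $\C v_1$. The common Levi subgroup
is $Z=\C^\times\times SO(V')$, and $N\cong V'$ as an $SO(V')$-module.
Multiplication identifies $N\times Z\times N^-$ with the open set
$\{\delta\ne0\}$ of $SO_p$.

The length $k$ part $\cF_p^{(k)}$ of the flag algebra consists of the functions
which are right invariant under $U^-$ and under the torus acting on the pairs
$u_c,v_c$ with $c>k$. The function $\delta$ is invariant under these groups and
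under left translation by $U_{SO_q}$, so inverting it commutes with taking all
these invariants. Hence
\[
\cF_p^{(k)}[\delta^{-1}]=\C[N]\otimes\C[x_0^{\pm1}]\otimes\cF_{p-2}^{(k-1)}.
\]
We have $U_{SO_q}=N_q\rtimes U'$, where $N_q\subset N$ corresponds to
$V'\cap V_q$ and $U'$ is a maximal unipotent subgroup of $SO(V'\cap V_q)$. The
group $N_q$ acts by translation on $N$. The group $U'$ acts by conjugation on
$N$ and by left translation on $Z$, and it acts trivially on
$N/N_q\cong V_q^\perp$. So the invariants are
\[
\C[V_q^\perp]\otimes\C[x_0^{\pm1}]\otimes\bigl(\cF^{(k-1)}_{p-2}\bigr)^{U'}.
\]
The last factor is $\cB_{SO}(p-2,q',k-1)$; for $q\le4$, both $U'$ and $U_{SO_2}$
are trivial.
\end{proof}

\begin{theorem}\label{thm-range}
Let $2\le q<p$ and $1\le k\le p/2$. The following are equivalent.
\begin{enumerate}
\item $2k\le\min(q,p-2)$.
\item $\cB_{SO}(p,q,k)$ is a flat deformation of a Hibi algebra.
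\item $\cotor(\cB_{SO}(p,q,k))=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $2k<q$, there are no signed elements and $\C[\cP]$ is a Hibi algebra. Then
(2) is the stable range result of \cite{Ki12}, and also follows from Theorem
\ref{thm-SO}. Together with Corollary \ref{cor-boundary}, this shows that (1)
implies (2). Theorem \ref{thm-obstruction} shows that (2) implies (3).

Now suppose $2k>\min(q,p-2)$. We prove by induction on $k$ that
$\cB=\cB_{SO}(p,q,k)$ has nonzero cotorsion.

\smallskip
\textit{Case $k=1$.} Then $(p,q)=(3,2)$, and $\cB$ is the flag algebra of
$SO_3$. Lemma \ref{lem-contact} applies with $K=U^-$ and $\theta=(1)$.

\smallskip
\textit{Case $k=2$, $q=2$.} Let $K\subset SO_p$ be the stabilizer of the vectors
$v_1$ and $v_1\wedge v_2$. It is generated by $U^-$ and $SO_{p-4}$, so
$\cB=\cF_p^{(2)}=\C[SO_p]^K$. The space $SO_p/K$ is an orbit in a module, hence
quasi-affine. Under $\bigwedge^2V_p\cong\mathfrak{so}_p$, the vector
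$v_1\wedge v_2$ is a root vector for $-\theta$, where $\theta=(1,1,0,\dots,0)$.
Every nonzero dominant weight of $SO_p$ has $f_1\ge1$, so $\theta$ is not a sum
of two of them. Lemma \ref{lem-contact} applies.

\smallskip
\textit{Case $k=2$, $q=3$, $p=4$.} Here $h=0$, so $\cB=\gr\cB$ is the semigroup
algebra of the integer triples with $f_1\ge d_1\ge|f_2|$. This is
$\C[x,a,b,c]/(ab-c^2)$, and Lemma \ref{lem-hyper} applies.

\smallskip
\textit{Case $k=2$, $q=3$, $p\ge5$.} By Proposition \ref{prop-present},
$\cB=A[e]/(e^2-Q)$. The algebra $A$ is generated by the first column entries and
the $2\times2$ minors of a generic $(\nu+1)\times2$ matrix. Number its rows
$R_0,\dots,R_\nu$, so that $y_j=\det(R_0,R_j)$. Let $\Delta=\det(R_1,R_2)$, let
$x_1,x_2$ be the first entries of $R_1,R_2$, and write $R_j=a_jR_1+b_jR_2$ for
$j\neq1,2$. Then $A[\Delta^{-1}]$ is the polynomial ring over
$\C[\Delta^{\pm1}]$ in $x_1$, $x_2$ and the $a_j,b_j$. With $e'=e/\Delta$, the
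algebra $\cB[\Delta^{-1}]$ is the coordinate ring of the hypersurface
\[
e'^2+a_0b_0-\sum_{j\ge3}(a_0b_j-b_0a_j)^2=0.
\]
It is normal because $\cB$ is. The equation lies in the square of the ideal
$(e',a_0,b_0)$, which defines a prime of height two in $\cB[\Delta^{-1}]$. Lemma
\ref{lem-hyper} gives $\cotor(\cB[\Delta^{-1}])\ne0$, so $\cotor(\cB)\neq0$.

\smallskip
\textit{Remaining cases.} Either $k\ge2$ and $q\ge4$, or $k\ge3$ and $q\le3$. In
both situations $p\ge5$, and the triple $(p-2,q',k-1)$ of Lemma \ref{lem-reduce}
again violates (1). By induction its algebra has nonzero cotorsion. By that
lemma and \S\ref{sec-cotor}, so has $\cB$.
\end{proof}

Taking $k=\lfloor p/2\rfloor$, we see that the whole branching algebra for
$(SO_p,SO_q)$ is never a flat deformation of a Hibi algebra. We also find that
the stable range is the exact range of Kim's comparison with the general linear
groups.

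\begin{corollary}
The algebras $\cB_{SO}(p,q,k)$ and $\cB^q_{p,k}$ are isomorphic if and only if
$2k<q$.
\end{corollary}

\begin{proof}
For $2k<q$ this is the isomorphism of \cite[Section 5]{Ki12}. (That section
assumes $q\ge4$. For $q=3$ and $k=1$, both algebras are polynomial rings in
$p-2$ variables.) If $2k>\min(q,p-2)$, only $\cB^q_{p,k}$ is a flat deformation
of a Hibi algebra. If $2k=q\le p-2$, both algebras are generated in degree one,
and their degree one parts have dimensions $|L|+2$ and $|L|+1$. These are the
largest dimensions of tangent spaces of the two spectra, so the algebras are not
isomorphic.
\end{proof}

\begin{thebibliography}{DEP82}

\bibitem[BH]{BHl} M. Beck and M. Hlavacek, \textit{Signed poset polytopes},
arXiv:2311.04409.

\bibitem[Ca02]{Ca02} P. Caldero, \textit{Toric degenerations of Schubert
varieties}, Transform. Groups 7 (2002).

\bibitem[Cs]{Cs} S. A. Csar, \textit{Root and weight semigroup rings for signed
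posets}, arXiv:2311.06387.

\bibitem[Da78]{Da78} V. I. Danilov, \textit{The geometry of toric varieties},
Russian Math. Surveys 33 (1978).

\bibitem[DEP82]{DEP82} C. De Concini, D. Eisenbud and C. Procesi, \textit{Hodge
algebras}, Ast\'erisque 91 (1982).

\bibitem[GL96]{GL96} N. Gonciulea and V. Lakshmibai, \textit{Degenerations of
flag and Schubert varieties to toric varieties}, Transform. Groups 1 (1996).

\bibitem[GW09]{GW09} R. Goodman and N. R. Wallach, \textit{Symmetry,
representations, and invariants}, Grad. Texts in Math. 255, Springer, 2009.

\bibitem[Go]{Go} A. A. Gornitskii, \textit{Essential signatures and monomial
bases for $B_n$ and $D_n$}, arXiv:1611.07381.

\bibitem[GR11]{GR11} D. Greb and S. Rollenske, \textit{Torsion and cotorsion in
the sheaf of K\"ahler differentials on some mild singularities}, Math. Res.
Lett. 18 (2011).

\bibitem[Gr97]{Gr97} F. D. Grosshans, \textit{Algebraic homogeneous spaces and
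invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[Hi87]{Hi87} T. Hibi, \textit{Distributive lattices, affine semigroup
rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987).

\bibitem[Ka]{Ka} K. Kaveh, \textit{SAGBI bases and degeneration of spherical
varieties to toric varieties}, arXiv:math/0309413.

\bibitem[Ki08]{Ki08} S. Kim, \textit{Standard monomial theory for flag algebras
of $GL(n)$ and $Sp(2n)$}, J. Algebra 320 (2008).

\bibitem[Ki12]{Ki12} S. Kim, \textit{Distributive lattices, affine semigroups,
and branching rules of the classical groups}, J. Combin. Theory Ser. A 119
(2012); arXiv:1004.0054.

\bibitem[KP]{KP18} S. Kim and V. Protsak, \textit{Hibi algebras and
representation theory}, arXiv:1806.04264.

\bibitem[KY]{KY} S. Kim and O. Yacobi, \textit{A basis for the symplectic group
branching algebra}, arXiv:1005.2320.

\bibitem[Kin76]{Kin76} R. C. King, \textit{Weight multiplicities for the
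classical groups}, Lecture Notes in Phys. 50, Springer, 1976.

\bibitem[Li65]{Li65} J. Lipman, \textit{Free derivation modules on algebraic
varieties}, Amer. J. Math. 87 (1965).

\bibitem[Ma]{Ma} C. Manon, \textit{Toric degenerations and tropical geometry of
branching algebras}, arXiv:1103.2484.

\bibitem[MY]{MY} A. Molev and O. Yakimova, \textit{Monomial bases and branching
rules}, arXiv:1812.03698.

\bibitem[Ok98]{Ok98} A. Okounkov, \textit{Multiplicities and Newton polytopes},
Amer. Math. Soc. Transl. Ser. 2, 181 (1998).

\bibitem[Re93]{Re93} V. Reiner, \textit{Signed posets}, J. Combin. Theory Ser. A
62 (1993).

\bibitem[St86]{St86} R. P. Stanley, \textit{Two poset polytopes}, Discrete
Comput. Geom. 1 (1986).

\end{thebibliography}

\end{document}
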